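\documentclass[reqno,11pt]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathsf{M}_n}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Counting commuting integer matrices via centralisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Browning, Sawin and Wang that there are
$O_n(T^{n^2+2-2/(n+1)})$ pairs of commuting $n\times n$ integer matrices of
height at most $T$. Applying Fourier analysis to only one of the two matrices
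removes the need for the Fouvry--Katz stratification. What remains is linear
algebra and a dimension count, which also shows that the commutator map is flat
away from zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an integer $n\ge 2$, and write $\M$ for the space of $n\times n$ matrices.
Let $\B(T)$ be the set of matrices in $\M(\ZZ)$ whose entries lie in $[-T,T]$.
This note concerns the size of
\[
N(T)=\#\{(X,Y)\in\B(T)^2: XY=YX\}.
\]
Taking $Y$ to be scalar shows that $N(T)\gg T^{n^2+1}$. The variety of commuting
pairs has dimension $n^2+n$, which gives the trivial bound
$N(T)\ll_n T^{n^2+n}$. Browning, Sawin and Wang \cite[Thm.~1.1]{BSW} came within
a factor $T$ of the lower bound by proving the following.

\begin{theorem}\label{thm:main}
For all $T\ge 1$ we have
\[
N(T)\ll_n T^{n^2+2-\frac{2}{n+1}}.
\]
\end{theorem}

The order of magnitude is now known to be $T^{n^2+1}$. Chapman and Mudgal
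\cite{CM} proved this for $n\le 3$ by elementary means, and Luo, Song and Zeng
\cite{LSZ} have recently obtained an asymptotic formula for every $n$. Both
\cite{BSW} and \cite{LSZ} reduce modulo a prime, take a Fourier transform in the
pair $(X,Y)$, and control the resulting exponential sums with the stratification
theorem of Fouvry and Katz \cite{FK}, which rests on $\ell$-adic cohomology.

Our purpose is to prove Theorem~\ref{thm:main}, for every $n$, without estimating
any exponential sum over a variety. We do not recover the sharper result of
\cite{LSZ}. We fix $X$ and take a Fourier transform in $Y$ alone. Since $Y$ runs
over a linear space, the centraliser of $X$, orthogonality of characters is all
that is needed. We are left to count the $X$ whose centraliser modulo $p$ is
orthogonal to a given small matrix $A$. For this the trivial bound in terms of
dimension is enough, and the dimension is found by intersecting a cone with the
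space of diagonal matrices. Besides \cite{FK}, this dispenses with the
Lang--Weil estimate, the Feit--Fine formula, and the induction on $n$ in
\cite[\S5]{BSW}.

The same dimension count gives the second theorem of \cite{BSW} in a few lines.
Its analogue for all simple Lie algebras is contained in \cite[\S4]{LSZ}.

\begin{theorem}\label{thm:flat}
For each non-zero $A\in\M(\CC)$, the variety of pairs with $XY-YX=A$ has
dimension at most $n^2+1$. Consequently the commutator map, from $\M(\CC)^2$ to
the space of trace zero matrices, is flat away from its fibre over $0$.
\end{theorem}

Several ingredients are borrowed. The use of an auxiliary prime goes back to
Fujiwara \cite{Fuj}. The size of our prime, the restriction to frequencies of
trace zero, and the condition that a centraliser be orthogonal to a given matrix
all appear in \cite{BSW}. Passing from a matrix to a cyclic matrix that commutes
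with it is a device familiar from proofs that the commuting variety is
irreducible; see Guralnick \cite{Gur}. Finally, Lemma~\ref{lem:diag} is a weak
form of a theorem of Fillmore \cite{Fil}.

\section{Background on dimension and centralisers}\label{sec:background}

Let $k$ be an algebraically closed field. By a \emph{variety} we mean a locally
closed subset of some $k^m$, possibly reducible, and we put
$\dim\emptyset=-\infty$. The \emph{degree} of a closed variety is the sum of the
degrees of its irreducible components. We use three standard facts.
\begin{enumerate}
\item[(a)] If every fibre of a morphism $Z\to Z'$ has dimension at most $d$, then
$\dim Z\le\dim Z'+d$. Equality holds if every fibre has dimension exactly $d$.
\item[(b)] If $Z,Z'\subseteq k^m$ are closed and irreducible, and
$Z\cap Z'\ne\emptyset$, then $\dim(Z\cap Z')\ge\dim Z+\dim Z'-m$
\cite[Prop.~I.7.1]{Har}.
\item[(c)] If $Z,Z'\subseteq k^m$ are closed, then
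$\deg(Z\cap Z')\le\deg Z\cdot\deg Z'$. This is B\'ezout's inequality
\cite[Thm.~1]{Hei}.
\end{enumerate}
The next two lemmas are also well known. The first is the trivial bound for the
number of points of a variety in a box.

\begin{lemma}\label{lem:box}
Let $Z=Z_1\setminus Z_2$, where $Z_1,Z_2\subseteq k^m$ are closed and $Z_1$ is cut
out by at most $D$ polynomials of degree at most $D$. Then for every finite
non-empty set $S\subset k$,
\[
\#(Z\cap S^m)\le D^D(\#S)^{\dim Z}.
\]
\end{lemma}

\begin{proof}
By (c) we have $\deg Z_1\le D^D$. The components of $Z_1$ not contained in $Z_2$
cover $Z$ and have dimension at most $\dim Z$. It therefore suffices to show that
an irreducible closed variety of dimension $d$ and degree $e$ has at most
$e(\#S)^d$ points in $S^m$. This is clear if $d=0$. Otherwise some coordinate is
non-constant on the variety. Setting it equal to an element of $S$ gives a closed
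variety of dimension at most $d-1$ and, by (c), of degree at most $e$. Now apply
induction on $d$ to the components of these $\#S$ slices.
\end{proof}

For $X\in\M(k)$, put
\[
C(X)=\{Y\in\M(k):XY=YX\},\qquad c(X)=\dim C(X).
\]
A matrix $R$ is \emph{cyclic} if $v,Rv,\dots,R^{n-1}v$ is a basis of $k^n$ for
some vector $v$. This is an open condition, and it holds precisely when $R$ has
one Jordan block for each eigenvalue. In that case $k^n\cong k[t]/(\chi_R)$ with
$R$ acting as $t$, where $\chi_R$ is the characteristic polynomial. Hence
$C(R)=k[R]$, and this space has dimension $n$.

\begin{lemma}\label{lem:cent}
Let $X\in\M(k)$. Then the following hold.
\begin{enumerate}
\item $C(X)$ contains a cyclic matrix. In particular $c(X)\ge n$.
\item Some eigenspace of $X$ has dimension at least $c(X)/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X$ in Jordan form. Adding a suitable scalar to each block gives a matrix
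$R\in C(X)$ whose blocks have distinct eigenvalues. Then $R$ is cyclic and
$k[R]\subseteq C(X)$, which proves (1).

Let $\gamma$ be the largest dimension of an eigenspace of $X$. The Jordan blocks
can be sorted into $\gamma$ groups with no eigenvalue repeated inside a group, so
$k^n$ is generated by $\gamma$ vectors as a $k[X]$-module. An element of $C(X)$ is
determined by its values on these vectors. Thus $c(X)\le n\gamma$, which is (2).
\end{proof}

For a subspace $L\subseteq\M(k)$, write $A\perp L$ if $\tr(AY)=0$ for all
$Y\in L$. Given $A\in\M(k)$ and $n\le c\le n^2$, define
\[
Z_{A,c}=\{X\in\M(k): c(X)=c,\ A\perp C(X)\}.
\]
Consider the linear maps $\phi_X(Y)=XY-YX$ and $\psi_X(Y)=(XY-YX,\tr(AY))$. We
have $\rank\psi_X\ge\rank\phi_X=n^2-c(X)$, with equality if and only if
$A\perp C(X)$. Therefore
\begin{equation}\label{eq:minors}
Z_{A,c}=\{X:\rank\psi_X\le n^2-c\}\setminus\{X:\rank\phi_X<n^2-c\}.
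\end{equation}
Both rank conditions are given by the vanishing of minors. So $Z_{A,c}$ is a
variety to which Lemma~\ref{lem:box} applies, with $D$ depending only on $n$.
The following bound is proved in \S\ref{sec:dimension}.

\begin{theorem}\label{thm:dim}
Assume that $n\ne0$ in $k$. For all $A\in\M(k)$ and $n\le c\le n^2$, we have
\[
\dim Z_{A,c}\le n^2-(n-1)\mathbf{1}_{A\ne0}-\Bigl(1+\frac1n\Bigr)(c-n).
\]
\end{theorem}

Theorem~\ref{thm:flat} is not needed for Theorem~\ref{thm:main}, but we can
deduce it at once.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
If $XY-YX=A$ and $U\in C(X)$, then $\tr(AU)=\tr(Y(UX-XU))=0$. Hence $X\in Z_{A,c}$
for some $c$, and given $X$ the matrix $Y$ lies in a translate of $C(X)$. By (a)
and Theorem~\ref{thm:dim}, the variety of such pairs has dimension at most
\[
\max_{n\le c\le n^2}(\dim Z_{A,c}+c)\le n^2+1=2n^2-(n^2-1).
\]
A morphism of smooth irreducible varieties is flat if no fibre has dimension
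larger than the difference of their dimensions \cite[Thm.~23.1]{Mat}. This gives
the second assertion.
\end{proof}

\section{Fourier analysis in one matrix and the main bound}\label{sec:fourier}

In this section all implied constants depend only on $n$. Put $H=T^{1/(n+1)}$
and use Bertrand's postulate to choose a prime $p$ with
\[
6n^2HT\le p\le 12n^2HT.
\]
Then $p>n$, and reduction modulo $p$ is injective on both $\B(T)$ and $\B(2H)$.
We take $k=\overline{\FF}_p$. For integer matrices $X$ and $A$, the symbols
$C(X)$, $c(X)$, $\perp$ and $Z_{A,c}$ refer to their reductions in $\M(k)$.

Our only use of Fourier analysis is the following instance of the usual Fej\'er
kernel argument.

\begin{lemma}\label{lem:dual}
For every $X\in\M(\ZZ)$ we have
\[
\#\{Y\in\B(T):XY=YX\}\le\frac{4p^{c(X)}}{H^{n^2}}\,
\#\{A\in\B(2H):A\perp C(X)\}.
\]
\end{lemma}

\begin{proof}
Let $L=C(X)\cap\M(\FF_p)$. Since $C(X)$ is defined by linear equations over
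$\FF_p$, the set $L$ has $p^{c(X)}$ elements and spans $C(X)$. Let
$b=\#\B(H)\ge H^{n^2}$, and put
\[
F(Y)=\sum_{B\in\B(H)}e^{2\pi i\tr(BY)/p}.
\]
If $Y\in\B(T)$ and $B\in\B(H)$, then $|\tr(BY)|\le n^2HT\le p/6$. Each term of
$F(Y)$ then has real part at least $1/2$, and so $|F(Y)|\ge b/2$. The matrices
that we wish to count reduce to distinct elements of $L$. By orthogonality of
characters on $L$, it follows that
\begin{align*}
\frac{b^2}{4}\,\#\{Y\in\B(T):XY=YX\}
&\le\sum_{Y\in L}|F(Y)|^2\\
&=p^{c(X)}\,\#\{(B,B')\in\B(H)^2:B-B'\perp C(X)\}\\
&\le p^{c(X)}\,b\,\#\{A\in\B(2H):A\perp C(X)\}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $A\in\B(2H)$ and $A\perp C(X)$. Since $C(X)$ contains the identity,
we have $p\mid\tr A$. But $|\tr A|\le 2nH<p$, so $\tr A=0$. Summing
Lemma~\ref{lem:dual} over $X\in\B(T)$ therefore gives
\begin{equation}\label{eq:sum}
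N(T)\ll H^{-n^2}\sum_{\substack{A\in\B(2H)\\ \tr A=0}}\ \sum_{c=n}^{n^2}
p^c\,\#\{X\in\B(T):X\bmod p\in Z_{A,c}\}.
\end{equation}
Apply Lemma~\ref{lem:box} to \eqref{eq:minors}, with $S$ the image of
$[-T,T]\cap\ZZ$ in $k$, and insert Theorem~\ref{thm:dim}. Each summand in
\eqref{eq:sum} is then
\[
\ll p^cT^{\dim Z_{A,c}}
\le p^nT^{n^2-(n-1)\mathbf{1}_{A\ne0}}\Bigl(\frac{p}{T^{1+1/n}}\Bigr)^{c-n}
\ll p^nT^{n^2-(n-1)\mathbf{1}_{A\ne0}},
\]
because $p\ll T^{1+1/(n+1)}$. There are $O(H^{n^2-1})=O(T^{n-1})$ matrices $A$
in \eqref{eq:sum}, so the non-zero ones together contribute $O(p^nT^{n^2})$ to
the sum, as does $A=0$. Hence
\[
N(T)\ll H^{-n^2}p^nT^{n^2}\ll T^{n^2+n}H^{-n(n-1)}=T^{n^2+2-\frac{2}{n+1}}.
\qedhere
\]
\end{proof}

\section{Centralisers orthogonal to a given matrix}\label{sec:dimension}

It remains to prove Theorem~\ref{thm:dim}. Let $k$ be any algebraically closed
field in which $n\ne0$. We shall compare $Z_{A,c}$ with
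\[
W_A=\{R\in\M(k):A\perp k[R]\},
\]
which is the closed variety given by $\tr(AR^j)=0$ for $0\le j\le n-1$. We begin
by choosing a convenient basis.

\begin{lemma}\label{lem:diag}
Every non-scalar matrix in $\M(k)$ has a conjugate $A$ such that
$\sum_{i\in J}A_{ii}\ne0$ for all non-empty proper subsets
$J\subset\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
Each $J$ imposes an open condition on the conjugating matrix. As $\GL_n(k)$ is
irreducible, it is enough to satisfy these conditions one at a time. Fix $i\in J$
and $j\notin J$. A non-scalar matrix $A$ admits a vector $v$ such that $v$ and
$Av$ are linearly independent. Taking these as the $i$th and $j$th vectors of a
basis, we may assume that $A_{ji}=1$. Let $E_{ij}$ be the usual matrix unit.
Replacing $A$ by $(I_n+sE_{ij})A(I_n-sE_{ij})$ adds $s$ to $A_{ii}$, subtracts $s$
from $A_{jj}$, and leaves the other diagonal entries unchanged. The sum over $J$
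is therefore non-zero for a suitable $s\in k$.
\end{proof}

\begin{lemma}\label{lem:cone}
If $A\ne0$, then $\dim W_A\le n^2-n+1$.
\end{lemma}

\begin{proof}
If $\tr A\ne0$ then $W_A$ is empty. Otherwise $A$ is not scalar, since $n\ne0$ in
$k$. Conjugating $A$ has the effect of conjugating $W_A$, so we may assume that
$A$ is as in Lemma~\ref{lem:diag}.

Let $\Delta$ be the $n$-dimensional space of diagonal matrices. Suppose that
$R\in\Delta$ is not scalar, and put $J=\{i:R_{ii}=R_{11}\}$. By Lagrange
interpolation, $k[R]$ contains the projection $P=\sum_{i\in J}E_{ii}$. Since
$\tr(AP)=\sum_{i\in J}A_{ii}\ne0$, we have $R\notin W_A$. Thus $W_A\cap\Delta$
consists of scalar matrices.

The equations defining $W_A$ are homogeneous, so each irreducible component $W$
of $W_A$ is a cone, and meets $\Delta$ at the origin. Now (b) yields
\[
\dim W+n-n^2\le\dim(W\cap\Delta)\le1.\qedhere
\]
\end{proof}

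\begin{proof}[Proof of Theorem~\ref{thm:dim}]
We compute in two ways the dimension of the variety
\[
\Gamma=\{(X,R):X\in Z_{A,c},\ R\text{ is cyclic},\ XR=RX\}.
\]
By Lemma~\ref{lem:cent}(1), the fibre of $\Gamma$ over any $X\in Z_{A,c}$ is a
non-empty open subset of $C(X)$. Hence (a) gives
\begin{equation}\label{eq:first}
\dim\Gamma=\dim Z_{A,c}+c.
\end{equation}

If $(X,R)\in\Gamma$, then $k[R]\subseteq C(X)$, and so $R\in W_A$. Let us fix $R$
and consider the possibilities for $X$. As $R$ is cyclic, we have $X=f(R)$ for a
polynomial $f$ of degree less than $n$. By Lemma~\ref{lem:cent}(2), there is a
$\lambda\in k$ such that $\dim\ker(X-\lambda I_n)\ge c/n$. On identifying $k^n$
with $k[t]/(\chi_R)$, we see that the dimension of this kernel is the degree of
$g=\gcd(f-\lambda,\chi_R)$. Therefore
\[
f=\lambda+gh,\qquad \deg g\ge c/n,\qquad \deg h<n-\deg g,
\]
where $h$ may be zero. There are only finitely many monic divisors $g$ of
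$\chi_R$. For each of them, $(\lambda,h)$ ranges over a vector space of dimension
$1+n-\deg g$. Every fibre of the projection $\Gamma\to W_A$ thus has dimension at
most $n+1-c/n$, and (a) gives
\begin{equation}\label{eq:second}
\dim\Gamma\le\dim W_A+n+1-\frac cn.
\end{equation}
Comparing \eqref{eq:first} with \eqref{eq:second}, we obtain
\[
\dim Z_{A,c}\le\dim W_A-\Bigl(1+\frac1n\Bigr)(c-n).
\]
The theorem follows from Lemma~\ref{lem:cone} when $A\ne0$, and from
$\dim W_0=n^2$ when $A=0$.
\end{proof}

\end{document}
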